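\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Indicial roots]{A short computation of the indicial roots\\ of the self-dual deformation complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ache and Viaclovsky on the indicial
roots of the self-dual deformation complex on $\R\times Y^3$, with $Y$ closed
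and of constant curvature. Splitting a deformation into a pure gauge term and
a remainder makes the deformation operator and its adjoint triangular, and
all the roots of both can then be read off from the diagonal. The three signs
of the curvature are treated together, and no index theorem is used. We also
correct one point in the spherical case: the roots of the adjoint are the
negatives of the roots of the operator, and the two sets need not be equal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The curvature tensor of an oriented Riemannian manifold $(M^4,g)$ splits as
\begin{align}
Rm=W^++W^-+A\varowedge g,\qquad A=\tfrac12\big(Ric-\tfrac16Rg\big).
\end{align}
Suppose that $g$ is self-dual, that is, $W^-=0$. The linearization $\D$ of
$W^-$ then annihilates the Lie derivatives of $g$ and the multiples of $g$.
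This gives the deformation complex
\begin{align}
\Gamma(T^*M)\overset{\K}{\longrightarrow}\Gamma(S^2_0(T^*M))
\overset{\D}{\longrightarrow}\Gamma(S^2_0(\Lambda^2_-)),
\end{align}
in which $(\K\omega)_{ab}=\nabla_a\omega_b+\nabla_b\omega_a-\frac12(\delta\omega)g_{ab}$
and $\delta$ is the divergence, taken without a minus sign. We will study the
associated operator and its formal adjoint,
\begin{align}
F(h)=(\D h,2\delta h),\qquad F^*(Z,\omega)=\D^*Z-\K\omega .
\end{align}

The gluing constructions of Floer \cite{Floer} and Kovalev--Singer \cite{KS}
depend on the growth rates of solutions along a cylindrical neck. From now on,
\begin{align*}
M=\R\times Y,\qquad g=dt^2+g_Y,
\end{align*}
where $Y^3$ is closed, connected and oriented, with constant curvature
$\kappa\in\{1,0,-1\}$. This metric is locally conformally flat.

\begin{definition}
A section has \emph{exponent} $\lambda\in\mathbb{C}$ if it is $e^{\lambda t}$
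times a polynomial in $t$ whose coefficients are smooth sections over $Y$.
We call $\lambda$ an \emph{indicial root} of $F$ if $F(h)=0$ has a nonzero
solution with exponent $\lambda$, and similarly for $F^*$. The two sets of
roots are denoted by $\I$ and $\I^*$.
\end{definition}

Floer considered $Y=S^3$. Ache and Viaclovsky \cite{AV} corrected his formulas,
listed all the roots for spherical space forms, and found the roots near the
imaginary axis for hyperbolic and flat $Y$. Our purpose is to give a short
proof of their results. Theorem \ref{main} below expresses all the roots, for
every $Y$, in terms of the spectra of the Laplacian and the curl. Here we
state what it gives near the imaginary axis. We write $K$ for the conformal
Killing operator of $Y$, identify $S^2_0(\Lambda^2_-)$ with $S^2_0(T^*Y)$ as
in Section \ref{linsec}, and put
\begin{align*}
\omega_1\odot\omega_2=\omega_1\otimes\omega_2+\omega_2\otimes\omega_1,
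\qquad \Theta=3\,dt\otimes dt-g_Y .
\end{align*}

\subsection{Spherical cross-section}
The following theorem corresponds to \cite[Theorems 1.4 and 1.6, Corollary 1.8]{AV}.
The remaining roots, which are the subject of \cite[Theorems 7.1 and 7.3]{AV},
are listed in Theorem \ref{sphlong}.

\begin{theorem}\label{sph}
Let $Y=S^3/\Gamma$. For both $F$ and $F^*$, the indicial roots with
$|\re\lambda|<2$ are $0$ and, exactly when $\Gamma$ is trivial, $\pm1$.
\begin{itemize}
\item Case (0): For $\lambda=0$, the solutions of $F^*=0$ are spanned by
$(0,dt)$ and $(0,\eta)$, and those of $F=0$ by $\Theta$ and $dt\odot\eta$,
where $\eta$ runs over the Killing $1$-forms of $Y$.
\item Case (1): For $\lambda=\pm1$, the solutions are
\begin{align*}
(Z,\omega)=\big(0,\,e^{\pm t}(\phi\,dt\mp d\phi)\big),\qquad
h=e^{\pm t}(\phi\,\Theta\pm dt\odot d\phi),
\end{align*}
where $\Delta_{S^3}\phi=-3\phi$.
\end{itemize}
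In both cases $\K\omega=0$, and $h$ lies in the image of $\K$. Every solution
on $M$ which is $o(e^{2|t|})$ as $|t|\to\infty$ is a linear combination of these.
\end{theorem}

\subsection{Hyperbolic cross-section}
Let $H^1_C(Y)$ be the space of traceless symmetric tensors $B$ on $Y$
satisfying the Codazzi equation $\nabla_kB_{lj}=\nabla_lB_{kj}$. Let $H^2_+(M)$ be the space
of solutions of $\D^*Z=0$ which are $O(e^{\epsilon|t|})$ for all $\epsilon>0$.
The next theorem corresponds to \cite[Theorem 1.12]{AV}.

\begin{theorem}\label{hyp}
Let $\kappa=-1$. For some $\epsilon>0$, the indicial roots of $F$ and of $F^*$
with $|\re\lambda|<\epsilon$ are $0$ and, exactly when $H^1_C(Y)\neq0$, $\pm i$.
The corresponding solutions are spanned respectively by
\begin{gather*}
\Theta,\quad dt\odot\eta,\quad \cos(t)B,\quad \sin(t)B,\\
(0,dt),\quad (K\eta,0),\quad(\cos(t)B,0),\quad(\sin(t)B,0),
\end{gather*}
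with $\eta$ a harmonic $1$-form and $B\in H^1_C(Y)$. Both spaces have dimension
$1+b_1(Y)+2\dim H^1_C(Y)$, and $\dim H^2_+(M)=b_1(Y)+2\dim H^1_C(Y)$.
\end{theorem}

In particular, for a hyperbolic rational homology sphere, the vanishing of
$H^2_+(M)$ conjectured in \cite[Conjecture 4.11]{KS} is equivalent to
$H^1_C(Y)=0$. Ache and Viaclovsky combine this criterion with results of
Kapovich, DeBlois and Lafontaine to obtain infinitely many examples of each
kind \cite[Theorem 1.14]{AV}.

\subsection{Flat cross-section}
The last case corresponds to \cite[Theorem 1.16]{AV}.

\begin{theorem}\label{flat}
Let $\kappa=0$. For some $\epsilon>0$, the only indicial root of $F$ or $F^*$
with $|\re\lambda|<\epsilon$ is $0$. The corresponding solutions are spanned
respectively by
\begin{align*}
\Theta,\ dt\odot\eta,\ B,\ tB\qquad\text{and}\qquad
(0,dt),\ (0,\eta),\ (B,0),\ (tB,0),
\end{align*}
with $\eta$ a parallel $1$-form and $B$ a parallel traceless symmetric tensor
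on $Y$. For a torus, both spaces have dimension $14$.
\end{theorem}

\subsection{Remarks and outline}
The proof in \cite{AV} computes $\D$ on an arbitrary tensor, together with the
square of a Dirac-type operator and a series of commutation identities. It
then computes $\D^*$, solves $\D^*Z=0$, and solves the overdetermined systems
coming from $\D^*Z=\K\omega$. Finally it passes from $F^*$ to $F$ with the
Lockhart--McOwen index theorem.

We replace these steps by one change of unknowns. After separating variables,
apart from a few first order cases, each tensor is uniquely of the form
$h=\K\omega+w(t)E$ with $E$ a fixed tensor. Since $\D\K=0$, the operator $F$ is
triangular in $(w,\omega)$, and hence so is $F^*$. The diagonal entries are
$\delta\K$ and a scalar operator of order at most two. We therefore need $\D$
only on two special kinds of tensors, and we need no formula for $\D^*$.
Section \ref{linsec} evaluates $\D$ on these tensors, Section \ref{sepsec}
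makes the change of unknowns, Section \ref{kersec} solves the triangular
systems, and Section \ref{proofsec} specializes to the three geometries.
No result of \cite{AV} is used. The applications in \cite{AV} to
asymptotically cylindrical and ALE spaces and to gluing are not repeated here.

Several ingredients have earlier sources. Separation of variables by means of
a curl operator goes back to \cite{Floer,AV}, and the invariance of $W^-$ is
used in \cite[Section 3]{AV} to derive the formula for $\D$.
Proposition \ref{Dprop} is a special case of that formula, with a different
proof. The identity \eqref{weyl} is the adjoint form of a known expression for
$\D^*$; see \cite{Itoh,GG}. The function $w$ is a gauge-invariant variable of
the kind used in cosmological perturbation theory \cite{Bardeen}. For Weyl
gravity on $\R\times S^3$, a related decomposition appears in \cite{Hamada},
and the fourth order operator on transverse traceless tensors is factored in
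\cite[(3.15)]{BBT}.

\begin{remark}
Our numbering of \cite{AV} follows the arXiv version of January 2012, and our
statements correct that version in three places. First, the signs in Cases (2)
and (3) of Theorem \ref{sphlong} are determined by the sign of an eigenvalue of
the curl. Thus $\I^*=-\I$ always, while the equality $\I^*=\I$ in
\cite[Theorem 1.6]{AV} holds for $S^3$ but fails for some quotients; see
Remark \ref{poincare}. This does not affect the strip $|\re\lambda|<2$.
Second, the constant in Case (4) is the one in \cite[Proposition 6.1]{AV},
not the one printed in \cite[Theorem 7.1]{AV}, and the roots in Case (5) are
real. Third, the periodic solutions listed in \cite[Theorem 1.12]{AV} have
exponents $\pm i$ rather than $0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linearization of $W^-$ on the cylinder}\label{linsec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

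We use oriented orthonormal frames with $e_0=\partial_t$ and sum over repeated
indices. The indices $a,\dots,e$ run from $0$ to $3$, and $i,\dots,m$ run from
$1$ to $3$. A dot denotes $\partial_t$. On $Y$ we put $\Delta=\nabla_i\nabla_i$ and
\begin{align*}
(\curl\xi)_i=\epsilon_{ikl}\nabla_k\xi_l,\qquad
(\curl B)_{ij}=\epsilon_{ikl}\nabla_kB_{lj}.
\end{align*}
Integration by parts shows that both curls are symmetric operators. The Ricci
identity on $Y$ is
\begin{align}\label{ricci}
(\nabla_i\nabla_k-\nabla_k\nabla_i)\xi_l=\kappa(g_{il}\xi_k-g_{kl}\xi_i).
\end{align}
A symmetric tensor on $Y$ is called \emph{TT} if its trace and divergence vanish.

\begin{lemma}\label{ttlem}
If $B$ is TT, then $\curl B$ is TT, and $\curl^2B=-\Delta B+3\kappa B$.
\end{lemma}

\begin{proof}
The trace of $\curl B$ vanishes because $B$ is symmetric. Its skew part vanishes because
$\epsilon_{mij}(\curl B)_{ij}=(\delta B)_m-\nabla_m\tr B=0$. Applying
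\eqref{ricci} to both indices of $B$ gives
\begin{align*}
\epsilon_{ikl}\nabla_i\nabla_kB_{lj}=0,\qquad
\nabla_l\nabla_iB_{lj}=3\kappa B_{ij}.
\end{align*}
The first identity says that $\delta\curl B=0$. The second finishes the proof, since
$(\curl^2B)_{ij}=\nabla_l\nabla_iB_{lj}-\Delta B_{ij}$.
\end{proof}

The bundle $\Lambda^2_-$ is spanned by the forms $\sigma^i=dt\wedge e^i-*_Ye^i$,
whose components are $\sigma^i_{0j}=\delta_{ij}$ and $\sigma^i_{jk}=-\epsilon_{ijk}$.
The tensor $\sigma=e^i\otimes\sigma^i$ is parallel. We identify
$Z\in S^2_0(T^*Y)$ with the anti-self-dual Weyl tensor
\begin{align*}
Z_{abcd}=Z_{ij}\,\sigma^i_{ab}\,\sigma^j_{cd},
\end{align*}
which has the symmetries of a curvature tensor and is totally traceless.
As $W=0$ on $M$, the tensor $\D h$ is the anti-self-dual part of the variation
$W'$ of $W$ in the direction $h$. We normalize it by
$Z_{ij}(\D h)_{ij}=\frac14Z_{abcd}W'_{abcd}$. The choice of this constant
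affects none of the theorems.

\begin{proposition}\label{Dprop}
Let $\omega=f\,dt+\xi$ be a $1$-form on $M$, and let $B=B(t)$ be a family of
TT tensors on $Y$. Then, with $d$ denoting the differential along $Y$,
\begin{align}
2\D(dt\odot\omega)&=K(\dot\xi-df-\curl\xi),\label{D1}\\
2\D B&=\kappa B-(\partial_t-\curl)^2B.\label{D2}
\end{align}
\end{proposition}

\begin{proof}
The first variation of the curvature tensor is \cite[Theorem 1.174]{Besse}
\begin{align*}
2R'_{abcd}={}&\nabla_b\nabla_ch_{ad}+\nabla_a\nabla_dh_{bc}
-\nabla_a\nabla_ch_{bd}-\nabla_b\nabla_dh_{ac}\\
&+R_{abce}h_{ed}-R_{abde}h_{ec}.
\end{align*}
Contract this with $Z_{abcd}$, using $Rm=A\varowedge g$ and discarding the
traces of $Z$. We obtain
$Z_{abcd}R'_{abcd}=-2Z_{abcd}(\nabla_a\nabla_c-A_{ac})h_{bd}$.
Next, $W'=Rm'-A'\varowedge g-A\varowedge h$, and the last two products
contract with $Z$ to $0$ and $4Z_{abcd}A_{ac}h_{bd}$. Hence
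\begin{align}\label{weyl}
Z_{abcd}W'_{abcd}=-2Z_{abcd}(\nabla_a\nabla_c+A_{ac})h_{bd}.
\end{align}
On the cylinder $A=\frac{\kappa}{2}g-\kappa\,dt\otimes dt$, so
\begin{align}\label{weylcyl}
2Z_{ij}(\D h)_{ij}=\kappa Z_{ij}h_{ij}
-Z_{abcd}\nabla_a\nabla_ch_{bd}.
\end{align}
Since $\sigma$ is parallel, each of the two factors $\sigma$ in $Z_{abcd}$
turns one derivative into the operator
\begin{align*}
(Q\omega)_i=\sigma^i_{ab}\nabla_a\omega_b=(\dot\xi-df-\curl\xi)_i .
\end{align*}

For $h=B$, applying $Q$ to the second index gives $(\partial_t-\curl)B$, which
is again symmetric by Lemma \ref{ttlem}. Applying $Q$ to the first index then
gives $(\partial_t-\curl)^2B$. This proves \eqref{D2}.

For $h=dt\odot\omega$ we have $h_{ij}=0$. Since $dt$ is parallel,
\begin{align*}
Z_{abcd}\nabla_a\nabla_ch_{bd}
=Z_{a0cd}(\nabla_a\nabla_c+\nabla_c\nabla_a)\omega_d .
\end{align*}
By \eqref{ricci}, commuting the derivatives produces only
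$\kappa(Z_{i0ki}\xi_k-Z_{i0kk}\xi_i)$, which is zero. The right side therefore equals
\begin{align*}
2Z_{ij}\sigma^i_{a0}\nabla_a(Q\omega)_j=-2Z_{ij}\nabla_i(Q\omega)_j
=-Z_{ij}(KQ\omega)_{ij},
\end{align*}
and \eqref{D1} follows from \eqref{weylcyl}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation of variables}\label{sepsec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Modes}
Choose $L^2$-orthogonal bases $\{\phi\}$, $\{\eta\}$ and $\{B\}$ of the
functions, the coclosed $1$-forms and the TT tensors on $Y$, such that
\begin{align}
\Delta\phi=-\mu\phi,\qquad\curl\eta=\alpha\eta,\qquad\curl B=\beta B .
\end{align}
We call their elements \emph{modes}. The first two bases come from Hodge
theory, since $\curl^2$ is the Hodge Laplacian $\Delta_H$ on coclosed forms.
For the third, recall that every smooth traceless symmetric tensor on $Y$ is
the orthogonal sum of a TT tensor and a tensor $K\xi$ \cite{York}. By
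Lemma \ref{ttlem}, $\Delta$ preserves the first summand, and by symmetry it
preserves the second. So the eigenspaces of $\Delta$ split, and on their
finite-dimensional TT parts $\curl$ is symmetric and can be diagonalized.
The eigenvalues $\mu$, $\alpha$, $\beta$ are real, and any bounded interval
contains only finitely many of them, counted with multiplicity.

In dimension $n$, Bochner's formula shows that the divergence of the conformal
Killing operator is
\begin{align}\label{bochner}
-\Delta_H+\big(1-\tfrac2n\big)d\delta+2Ric .
\end{align}
On $Y$ this gives
\begin{align}\label{dK}
\delta K\eta=-(\alpha^2-4\kappa)\eta,\qquad
\delta Kd\phi=-\tfrac43(\mu-3\kappa)d\phi .
\end{align}
Because $K^*=-2\delta$, the tensors $K\eta$ and $Kd\phi$ are mutually
orthogonal. For the same reason, $K\eta=0$ exactly when $\alpha^2=4\kappa$, and
$Kd\phi=0$ exactly when $\mu\in\{0,3\kappa\}$. We call these modes
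\emph{exceptional}, and all others, including every $B$, \emph{regular}.

Now $S^2_0(T^*M)=\R\Theta\oplus(dt\odot T^*Y)\oplus S^2_0(T^*Y)$. Thus, as the
mode varies, the nonzero entries in each column of the following table form a
complete orthogonal system over $Y$:
\begin{align*}
\begin{array}{c|c|c|c}
\text{mode}&T^*M&S^2_0(T^*M)&S^2_0(\Lambda^2_-)\\ \hline
B&0&B&B\\
\eta&\eta&dt\odot\eta,\ K\eta&K\eta\\
\phi&\phi\,dt,\ d\phi&\phi\,\Theta,\ dt\odot d\phi,\ Kd\phi&Kd\phi
\end{array}
\end{align*}
A section over $M$ \emph{belongs} to a mode if it is a combination of the
entries in that row, with coefficients which are smooth complex functions of
$t$. Orthogonal projection on each slice $\{t\}\times Y$ defines the
\emph{component} of any smooth section in a given mode.

\subsection{The change of unknowns}
For functions $u(t)$ and $v(t)$, the definition of $\K$ and the identity
$2\nabla^2\phi=Kd\phi-\frac23\mu\phi\,g_Y$ give
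\begin{align}
\K(v\eta)&=\dot v\,dt\odot\eta+v\,K\eta,\label{K1}\\
\K(u\phi\,dt+v\,d\phi)&=\tfrac16(3\dot u+\mu v)\,\phi\,\Theta
+(u+\dot v)\,dt\odot d\phi+v\,Kd\phi .\label{K2}
\end{align}
To each regular mode we attach tensors $E$, $Z_0$ and polynomials $P$, $G$:
\begin{align*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
&E&Z_0&P(\lambda)&G(\lambda)\\ \hline
B&B&-\frac12B&(\lambda-\beta)^2-\kappa&1\\
\eta&dt\odot\eta&\frac12K\eta&\lambda-\alpha&\lambda^2-\alpha^2+4\kappa\\
\phi&\phi\,\Theta&-Kd\phi&1&(\lambda^2-\mu+2\kappa)^2+\frac43\kappa(\mu-3\kappa)
\end{array}
\end{align*}
Write $\Box=\delta\K$ for the second order operator on $1$-forms on $M$.

\begin{proposition}\label{gauge}
Fix a regular mode.
\begin{enumerate}
\item[(a)] Every $h$ belonging to the mode can be written uniquely as
\begin{align*}
h=\K\omega+w(t)E,
\end{align*}
with $\omega$ belonging to the mode. If $h$ has compact support, so do $\omega$ and $w$.
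\item[(b)] In this notation, $\D h=\big(P(\partial_t)w\big)Z_0$.
\item[(c)] The operator $\Box$ maps the $1$-forms of the mode onto themselves,
and $\partial_t$ has characteristic polynomial $G$ on its kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), read \eqref{K1} and \eqref{K2} from right to left. The coefficient of
$K\eta$ or $Kd\phi$ in $h$ determines $v$. In the second case, the coefficient
of $dt\odot d\phi$ then determines $u$. What is left is a multiple of $E$.
No integration is involved, so supports are preserved. For a mode $B$ we have $\omega=0$.

For (b), we have $\D h=\D(wE)$, and Proposition \ref{Dprop} applies directly.
For a mode $\phi$, use $\Theta=2\,dt\odot dt-g$ and $\D(w\phi\,g)=0$.

For (c), formula \eqref{bochner} on $M$ gives
\begin{align*}
\Box(v\eta)&=\big(\ddot v-(\alpha^2-4\kappa)v\big)\eta,\\
\Box(u\phi\,dt+v\,d\phi)&=\big(\tfrac32\ddot u-\mu u-\tfrac12\mu\dot v\big)\phi\,dt
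+\big(\ddot v-(\tfrac32\mu-4\kappa)v+\tfrac12\dot u\big)d\phi .
\end{align*}
These are ordinary differential operators with constant coefficients and
invertible leading term, so they are surjective. The first has symbol
$G(\lambda)$. The symbol of the second has determinant
\begin{align*}
\big(\tfrac32\lambda^2-\mu\big)\big(\lambda^2-\tfrac32\mu+4\kappa\big)
+\tfrac14\mu\lambda^2=\tfrac32G(\lambda).
\end{align*}
For a mode $B$ there are no nonzero $1$-forms, and $G=1$.
\end{proof}

On an exceptional mode, $\D$ vanishes by \eqref{D1}. Hence both $\K$ and $\D$
preserve every mode. By orthogonality and completeness, so do their formal
adjoints $-2\delta$ and $\D^*$, and all four operators commute with taking
components. Consequently, \emph{a smooth section lies in the kernel of $F$ or
$F^*$ if and only if each of its components does.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The kernels of $F$ and $F^*$}\label{kersec}
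%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The solutions with exponent $\lambda$ form the generalized
$\lambda$-eigenspace of $\partial_t$. We can therefore state the main result
in terms of characteristic polynomials.

\begin{theorem}\label{main}
In each mode, $\ker F$ and $\ker F^*$ are finite-dimensional. The
characteristic polynomials of $\partial_t$ on them are $\chi(\lambda)$ and,
up to sign, $\chi(-\lambda)$, where
\begin{align*}
\chi(\lambda)=\begin{cases}
\lambda&\text{if $\mu=0$ or $\alpha^2=4\kappa$},\\
\lambda^2-1&\text{if $\mu=3\kappa>0$},\\
P(\lambda)G(\lambda)&\text{if the mode is regular}.
\end{cases}
\end{align*}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] In an exceptional mode, the solutions are given by the formulas in
Cases (0) and (1) of Theorem \ref{sph}. They satisfy $Z=0$ and $\K\omega=0$,
and $h$ lies in the image of $\K$.
\item[(b)] In a regular mode, there are exact sequences commuting with $\partial_t$,
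\begin{gather}
0\longrightarrow\ker\Box\xrightarrow{\ \K\ }\ker F
\xrightarrow{\ h\mapsto w\ }\ker P(\partial_t)\longrightarrow0,\label{seq1}\\
0\longrightarrow\ker P(-\partial_t)\xrightarrow{z\mapsto(zZ_0,0)}\ker F^*
\xrightarrow{(Z,\omega)\mapsto\omega}\ker\Box\longrightarrow0.\label{seq2}
\end{gather}
A solution $h$ lies in the image of $\K$ exactly when $w=0$. A solution
$(Z,\omega)$ with $\omega\ne0$ has $\K\omega\neq0$ and $Z\ne0$.
\item[(c)] The set $\I$ is the union of the zero sets of the polynomials
$\chi$, and $\I^*=-\I$. Only finitely many modes contribute roots to any strip
$|\re\lambda|<c$. Every solution on $M$ which is $o(e^{c|t|})$, with $c>0$, is
a finite sum of solutions which belong to single modes and have exponents in that strip.
\end{enumerate}
\end{theorem}

\begin{proof}
In an exceptional mode there is no $Z$, so the equations are $\K\omega=0$ and
$\delta h=0$. If $\mu=0$, we may take $\phi=1$, and
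\begin{align*}
\K(u\,dt)=\tfrac12\dot u\,\Theta,\qquad\delta(p\,\Theta)=3\dot p\,dt .
\end{align*}
If $\alpha^2=4\kappa$, so that $\eta$ is Killing, then
\begin{align*}
\K(v\eta)=\dot v\,dt\odot\eta,\qquad\delta(q\,dt\odot\eta)=\dot q\,\eta .
\end{align*}
This gives Case (0), with $\Theta=\K(2t\,dt)$ and $dt\odot\eta=\K(t\eta)$.
If $\mu=3\kappa=3$, then by \eqref{K2} the equation $\K\omega=0$ reads
$\dot u=-v$, $\dot v=-u$, while
\begin{align*}
\delta(p\,\phi\,\Theta+q\,dt\odot d\phi)=3(\dot p-q)\phi\,dt+(\dot q-p)d\phi .
\end{align*}
This gives Case (1), and \eqref{K2} also shows that
\begin{align*}
e^{\pm t}(\phi\,\Theta\pm dt\odot d\phi)
=\K\big(\tfrac12e^{\pm t}((t\pm3)\phi\,dt\mp t\,d\phi)\big).
\end{align*}
We have proved (a) and the first two values of $\chi$.

Now fix a regular mode and write $h=\K\omega+wE$. By Proposition \ref{gauge},
the equation $F(h)=0$ is the triangular system
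\begin{align}\label{tri1}
P(\partial_t)w=0,\qquad\Box\omega=-\delta(wE).
\end{align}
The second equation can be solved for every $w$, and $\K$ is injective on the
mode by uniqueness of the decomposition. This proves \eqref{seq1}. If $h=\K\omega'$
for some $1$-form $\omega'$ on $M$, we may replace $\omega'$ by its component in the
mode, and then $w=0$ by uniqueness.

For the adjoint, write $Z=z(t)Z_0$. The tensor $F^*(Z,\omega)$ belongs to the
mode. So it vanishes exactly when it is orthogonal to all $\K\omega'+w'E$,
with $\omega'$ and $w'$ compactly supported. Let $(\cdot,\cdot)$ be the
$L^2$ pairing on $Y$. Proposition \ref{gauge}(b) and integration by parts give
\begin{multline*}
\int_\R\big(F^*(Z,\omega),\K\omega'+w'E\big)\,dt\\
=\int_\R\Big\{2(\Box\omega,\omega')
+w'\big((Z_0,Z_0)P(-\partial_t)z-(\K\omega,E)\big)\Big\}\,dt .
\end{multline*}
Thus $F^*(Z,\omega)=0$ is the triangular system
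\begin{align}\label{tri2}
\Box\omega=0,\qquad(Z_0,Z_0)\,P(-\partial_t)z=(\K\omega,E).
\end{align}
Since $Z_0\neq0$, the second equation can be solved for every $\omega$, which
proves \eqref{seq2}. If $\omega\neq0$, then $\D^*Z=\K\omega\ne0$ by injectivity,
so $Z\neq0$. This completes (b). Characteristic polynomials multiply in exact
sequences and $G$ is even, so we also obtain the third value of $\chi$.

For (c), the zeros of $\chi$ in the regular modes are
\begin{align}\label{roots}
\begin{split}
B:&\quad\beta\pm\sqrt\kappa,\\
\eta:&\quad\alpha\quad\text{and}\quad\pm\sqrt{\alpha^2-4\kappa},\\
\phi:&\quad\text{the solutions of }\ \lambda^2=\mu-2\kappa\pm2\sqrt{\kappa^2-\kappa\mu/3}.
\end{split}
\end{align}
Here $|\re\lambda|\to\infty$ with $|\beta|$, $|\alpha|$ or $\mu$, so only
finitely many modes have a zero in a given strip. The components of a solution
with exponent $\lambda$ are solutions with exponent $\lambda$, which identifies
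$\I$ and $\I^*$. Likewise, the components of a solution which is $o(e^{c|t|})$
are exponential polynomials with the same bound at both ends. All their
exponents therefore satisfy $|\re\lambda|<c$, and only finitely many
components are nonzero.
\end{proof}

For $\kappa\neq0$ and $\eta$ regular, the solution of $F(h)=0$ with exponent
$\alpha$ in the mode $\eta$ is
\begin{align}\label{case3}
h=e^{\alpha t}\big((\alpha^2-4\kappa)\,dt\odot\eta+\alpha K\eta\big).
\end{align}
Indeed, this tensor has $w=-4\kappa e^{\alpha t}$, and $\delta h=0$ by \eqref{dK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proofs}\label{proofsec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the full list of roots in the spherical case, numbering the
cases as in \cite[Section 7]{AV}.

\begin{theorem}\label{sphlong}
Let $Y=S^3/\Gamma$. Besides Cases (0) and (1) of Theorem \ref{sph}, the set
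$\I$ consists of the following roots, where $j\geq2$ is an integer.
\begin{itemize}
\item Case (2): A mode $B$ with $\curl B=\pm(j+1)B$, and hence
$-\Delta B=(j^2+2j-2)B$, gives $\lambda=\pm j$ and $\lambda=\pm(j+2)$, with the same sign.
\item Case (3): A mode $\eta$ with $\curl\eta=\pm(j+1)\eta$ gives
$\lambda=\pm(j+1)$, with the same sign.
\item Case (4): A mode $\phi$ with $\mu=j(j+2)$ gives the four solutions of
\begin{align*}
\lambda^2=j(j+2)-2\pm\tfrac{2i}{3}\sqrt{3(j-1)(j+3)}.
\end{align*}
\item Case (5): A mode $\eta$ as in Case (3) gives both solutions of
$\lambda^2=(j+1)^2-4$.
\end{itemize}
In each case $-\lambda$ is the corresponding root of $F^*$. In Cases (2) and
(3), the solutions of $F=0$ are $e^{\lambda t}B$ and \eqref{case3}, and they
are not in the image of $\K$; the solutions of $F^*=0$ are
$(e^{-\lambda t}B,0)$ and $(e^{-\lambda t}K\eta,0)$. In Cases (4) and (5), the
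solutions of $F=0$ are the tensors $\K\omega$ with $\Box\omega=0$, and the
nonzero solutions of $F^*=0$ have $Z\ne0$ and $\K\omega\neq0$.

If $Y$ has an orientation-reversing isometry, then $\I=\I^*$. If $\Gamma$ is
trivial, all the listed roots occur, with both signs.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{sph} and \ref{sphlong}]
We use the classical spectrum of $S^3$ \cite{RO,Boucetta}: the eigenvalues of
$-\Delta$ on functions, on coclosed $1$-forms and on TT tensors are
$j(j+2)-s$, $j\geq s$, with $s=0,1,2$ respectively. Since
$\curl^2=-\Delta+2$ on coclosed forms and $\curl^2=-\Delta+3$ on TT tensors,
\begin{align*}
\mu=j(j+2)\ \ (j\geq0),\quad\alpha=\pm(j+1)\ \ (j\geq1),\quad
\beta=\pm(j+1)\ \ (j\geq2).
\end{align*}
The modes of $Y$ lift to $\Gamma$-invariant eigensections on $S^3$, and the
exceptional ones are those with $j\leq1$. The eigenfunctions with $\mu=3$ are
the restrictions of linear functions on $\R^4$. Since $\Gamma$ acts freely, it
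fixes a nonzero linear function only if it is trivial.

Substituting the values with $j\ge2$ into \eqref{roots} gives Cases (2) and (3)
as the zeros of $P$, and Cases (4) and (5) as the zeros of $G$. Within a mode
these zeros are distinct, so Theorem \ref{main}(b) gives the description of the
solutions. An orientation-reversing isometry anticommutes with $\curl$, which
makes $\I$ symmetric. This proves Theorem \ref{sphlong}.

In Cases (2) and (3) we have $|\re\lambda|\geq2$, and in Cases (4) and (5) we
have $(\re\lambda)^2\geq\re(\lambda^2)\geq5$. Theorem \ref{sph} now follows from
parts (a) and (c) of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{poincare}
The sets $\I$ and $\I^*$ differ for the Poincar\'e homology sphere. Orient
$S^3=Sp(1)$ by a left-invariant orthonormal frame with
$\nabla_{e_i}e_j=\epsilon_{ijk}e_k$. A left-invariant traceless symmetric tensor has
$\nabla_kB_{lj}=-\epsilon_{klm}B_{mj}-\epsilon_{kjm}B_{lm}$, so it is TT with
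$\curl B=-3B$. Inversion reverses the orientation, so the right-invariant ones
have $\curl B=3B$. These two spaces fill the TT eigenspace with $j=2$, which has
dimension $10$ \cite{RO}. Let $\Gamma$ be the binary icosahedral group acting
on the left. It fixes the first space pointwise. It acts on the second as on
$S^2_0(\R^3)$, and there it fixes only $0$, because it acts irreducibly on
$\R^3$. So $\beta=-3$ occurs on $S^3/\Gamma$ and $\beta=3$ does not. By
Theorem \ref{sphlong}, $2\in\I^*$ but $2\notin\I$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{hyp}]
By Theorem \ref{main}(c), it suffices to find the roots on the imaginary axis.
The only exceptional mode is the constant function, which gives $\Theta$ and
$(0,dt)$. In the regular modes the zeros of $G$ are real and nonzero, since
$\alpha^2+4>0$ and $\mu+2>2\sqrt{1+\mu/3}$ for $\mu>0$. The zeros of $P$ are
$\alpha$ and $\beta\pm i$, so we need $\alpha=0$ or $\beta=0$.

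The modes with $\alpha=0$ span the harmonic forms. They give $dt\odot\eta$ by
\eqref{case3}, and $(K\eta,0)$ by \eqref{seq2}. The equation $\curl B=0$ is the
Codazzi equation, and its trace shows that a traceless solution is TT. Hence
the modes with $\beta=0$ span $H^1_C(Y)$, and they give $e^{\pm it}B$ and
$(e^{\pm it}B,0)$. Finally, by Theorem \ref{main}(c), $H^2_+(M)$ consists of
the combinations of these solutions of $F^*=0$ which have $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Again it suffices to find the roots on the imaginary axis. For $\kappa=0$ the
roots \eqref{roots} are $\beta$, $\pm\alpha$ and $\pm\sqrt\mu$, and regular
modes have $\alpha\neq0$ and $\mu\neq0$. So only the exceptional modes and the
modes with $\beta=0$ contribute. Since $\curl^2=-\Delta$ on coclosed forms and
on TT tensors, these modes span the constants, the parallel $1$-forms and the
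parallel traceless symmetric tensors. The first two kinds are covered by
Theorem \ref{main}(a). For the third, $P(\lambda)=\lambda^2$, which gives $B$
and $tB$ for both operators. On a torus the total dimension is $1+3+2\cdot5=14$.
\end{proof}

\begin{thebibliography}{BBT14}

\bibitem[AV12]{AV}
A.~G. Ache and J.~A. Viaclovsky, \emph{Asymptotics of the self-dual deformation
complex}, arXiv:1201.1028, 2012.

\bibitem[Bar80]{Bardeen}
J.~M. Bardeen, \emph{Gauge-invariant cosmological perturbations},
Phys. Rev. D \textbf{22} (1980), 1882--1905.

\bibitem[BBT14]{BBT}
M.~Beccaria, X.~Bekaert, and A.~A. Tseytlin, \emph{Partition function of free
conformal higher spin theory}, arXiv:1406.3542, 2014.

\bibitem[Bes87]{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[Bou09]{Boucetta}
M.~Boucetta, \emph{Spectra and symmetric eigentensors of the Lichnerowicz
Laplacian on $S^n$}, Osaka J. Math. \textbf{46} (2009), 235--254.

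\bibitem[Flo91]{Floer}
A.~Floer, \emph{Self-dual conformal structures on $l\mathbb{CP}^2$},
J. Differential Geom. \textbf{33} (1991), 551--573.

\bibitem[GG23]{GG}
A.~R. Gover and M.~J. Gursky, \emph{The anti-self-dual deformation complex and
a conjecture of Singer}, arXiv:2307.12432, 2023.

\bibitem[Ham08]{Hamada}
K.~Hamada, \emph{Conformal field theory on $R\times S^3$ from quantized
gravity}, arXiv:0811.1647, 2008.

\bibitem[Ito93]{Itoh}
M.~Itoh, \emph{Moduli of half conformally flat structures},
Math. Ann. \textbf{296} (1993), 687--708.

\bibitem[KS01]{KS}
A.~Kovalev and M.~Singer, \emph{Gluing theorems for complete anti-self-dual
spaces}, Geom. Funct. Anal. \textbf{11} (2001), 1229--1281.

\bibitem[RO84]{RO}
M.~A. Rubin and C.~R. Ord\'o\~nez, \emph{Eigenvalues and degeneracies for
$n$-dimensional tensor spherical harmonics}, J. Math. Phys. \textbf{25} (1984),
2888--2894.

\bibitem[Yor73]{York}
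J.~W. York, Jr., \emph{Conformally invariant orthogonal decomposition of
symmetric tensors on Riemannian manifolds and the initial-value problem of
general relativity}, J. Math. Phys. \textbf{14} (1973), 456--464.

\end{thebibliography}
\end{document}
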